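\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\HY}{\mathscr{H}_Y}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\newtheorem{teo}{Theorem}[section]
\newtheorem{dfn}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Bound states below and inside the continuum]{Bound states below and inside the continuum for a two body problem with zero range perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
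A free quantum particle is coupled to a harmonic oscillator by a zero-range force, in dimension one, two or three. For strong attraction we locate every negative eigenvalue, uniformly up to the threshold, with an error that vanishes in the limit. This gives the exact number of bound states outside a sequence of shrinking intervals of the coupling. We then prove that, in each dimension and for each angular momentum, there are infinitely many couplings at which the Hamiltonian has an eigenvalue embedded in the continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Two quantum particles of unit mass move in $\R^d$, $d=1,2,3$. One is free, the other is tied to the origin by a harmonic force, and they interact only on contact. The formal Hamiltonian is
\begin{equation}\label{ham}
H^\omega_\al=H_0^\omega+\mbox{``}\al\,\delta(x-y)\mbox{''},\qquad
H_0^\omega=-\tfrac12\Delta_x-\tfrac12\Delta_y+\tfrac12\omega^2y^2-\tfrac12\omega d .
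\end{equation}

The model goes back to Fermi's work on the scattering of neutrons by bound protons \cite{F}. It was constructed as a self-adjoint operator in \cite{DFT}. Correggi, Dell'Antonio and Finco \cite{CDF} showed that its essential spectrum is $[0,\infty)$ and estimated the number $N_\omega(\al)$ of negative eigenvalues. They found that this number is finite for $d=1$, and that, as $\al\to-\infty$, $\ln N_\omega(\al)\geq c|\al|$ for $d=2$ and $N_\omega(\al)\simeq c|\al|^6$ for $d=3$, with undetermined constants. Recently Finco, Scandone and Teta \cite{FST} proved the limiting absorption principle for $d=3$ outside a discrete set whose points, thresholds apart, are positive eigenvalues. Their main theorems leave open whether such eigenvalues exist.

The physics literature offers a picture of the strongly attractive regime. Without the trap the particles form a molecule of energy $-\ka^2$. With $\al$ normalized as in \cite{CDF},
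\begin{equation}\label{kappa}
\ka=-\frac\al2\quad(d=1),\qquad \ka=\sqrt\omega\,e^{-2\pi\al-\ga_{\rm E}}\quad(d=2),\qquad
\ka=-4\pi\al+\frac34\sqrt{\frac\omega\pi}\quad(d=3),
\end{equation}
where $\ga_{\rm E}$ is Euler's constant. A rigid molecule oscillating in the trap has the levels
\[
-\ka^2+\omega\Lambda_n,\qquad \Lambda_n=\frac{n+d/2}{\sqrt2}-\frac d2,\qquad n=0,1,\dots
\]
For $d=3$, Massignan and Castin \cite{MC} and Nishida and Tan \cite{NT} used this approximation to explain numerically computed zero-energy resonances. To count bound states one has to justify it for $n$ of order $\ka^2/\omega$, where the levels meet the continuum.

Our first result (Theorems \ref{neg} and \ref{neg1}) does so, and gives the next term with an error $O(\omega^3\ka^{-4})$ uniform over all negative eigenvalues. It follows that $N_\omega(\al)$ is exactly $\binom{n+d}{d}$, with an explicit $n$, unless $\ka^2/\omega$ lies in one of a sequence of intervals of length $O(n^{-2})$. In particular, as $\al\to-\infty$,
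\[
N_\omega(\al)\sim\frac{\al^2}{2\sqrt2\,\omega}\quad(d=1),\qquad
N_\omega(\al)\sim e^{8\pi|\al|-4\ga_{\rm E}}\quad(d=2),\qquad
N_\omega(\al)\sim\frac{\sqrt2}{3}\,\frac{(4\pi\al)^6}{\omega^3}\quad(d=3).
\]

Our second result (Theorems \ref{pos} and \ref{pos1}) concerns the levels that have entered the continuum. One expects them to become resonances. We prove that, while a level with large $n$ and fixed angular momentum crosses the interval $(0,\omega)$, it is a true eigenvalue for at least $c\sqrt n$ values of the coupling. No symmetry protects these eigenvalues, since the open channel carries the same angular momentum and parity. Thus the exceptional set in \cite{FST} cannot be dispensed with.

Both results come from writing the boundary condition in the eigenbasis of the molecular oscillator. Cui \cite{Cu} used this basis and observed numerically, in a related geometry, that the resulting matrix is nearly diagonal. We prove bounds of this kind by noting that the heat kernel, restricted to $x=y$, has a matrix with nonnegative entries. The calculus of Gaussian kernels that we need is classical \cite{B,Ho}. The coupling of a level to the continuum is exponentially small in $n$. We compute it by a Feshbach reduction in an exponentially weighted space and show that it changes sign. Tuning a parameter to cancel such a coupling is a known idea in other settings \cite{FW,CDN}.

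Section 2 treats $d=2,3$. Section 3 treats $d=1$, which requires two further lemmas.

\subsection{Notation}

We assume $\ka>0$. By a dilation, the operator with parameters $(\ka,\omega)$ is unitarily equivalent to $\omega$ times the one with parameters $(\ka/\sqrt\omega,1)$. We therefore set $\omega=1$ and write $H$, $H_0$, $N$. We denote by $\I$ the restriction to $\{x=y\}$, and put $\G^\la=(H_0+\la)^{-1}\I^*$ and $\Psi_0(y)=\pi^{-d/4}e^{-y^2/2}$. Further,
\[
s=\sqrt2,\qquad \zeta_0=\frac{s-1}{s+1}=3-2\sqrt2,\qquad \beta=2-\frac d2,\qquad \br{j}=1+j,
\]
\begin{equation}\label{wn}
w_n(z)=\frac{4-d}{192}\Big(\frac{4d}{z}-\frac{(6-d)\Lambda_n}{z^2}\Big),\qquad
\tau_n=\Lambda_n+w_n(\Lambda_n)=\Lambda_n+\frac{(4-d)(5d-6)}{192\,\Lambda_n}.
\end{equation}
For $z>0$ let $f(z)$ be $-1/(2\sqrt z)$, $\ln z/(4\pi)$, $\sqrt z/(4\pi)$ for $d=1,2,3$ respectively. Then $f'(z)$ is a positive multiple of $z^{-\beta}$, and
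\begin{equation}\label{f}
f(z)=f(1)+\int_0^\infty(4\pi t)^{-d/2}(e^{-t}-e^{-zt})\,dt .
\end{equation}

Let $r_\ell$ be the dimension of the space of homogeneous harmonic polynomials of degree $\ell$; for $d=1$ only $\ell=0,1$ occur. If $Y\neq0$ is a real polynomial of this kind, the \emph{sector} $\HY\subset L^2(\R^d)$ consists of the products of $Y$ with radial functions. The space $L^2(\R^d)$ is an orthogonal sum of sectors, $r_\ell$ for each $\ell$. In a sector we put
\[
b=\ell+\frac d2,\qquad n_m=2m+\ell,\qquad \sigma_m^2=\frac{b(b+1)\cdots(b+m-1)}{m!},
\]
and use the orthonormal basis
\[
e_m=C_Y(-1)^m\sigma_m^{-1}\,Y(x)\,L_m^{b-1}(sx^2)\,e^{-sx^2/2},\qquad m\geq0,
\]
where $L^{b-1}_m$ is the Laguerre polynomial. With $a=(sx+\nabla)/\sqrt{2s}$ one has $a^*\!\cdot a\,e_m=n_me_m$ and $a^*\!\cdot a^*e_m=2\sqrt{(m+1)(m+b)}\,e_{m+1}$. Subscripts on vectors and operators denote components in this basis. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $d$ unless we say otherwise.

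\section{The Two and Three Dimensional Cases}

The formulas of this section are written for $d=1,2,3$. The assumption $d\geq2$ enters only through $f(\infty)=+\infty$, at the places marked $(\dagger)$.

\subsection{Preliminary Results}

By Mehler's formula the positive operator $T_t=\I e^{-tH_0}\I^*$ has the kernel
\begin{equation}\label{T}
[2\pi^2t(1-\nu^2)]^{-d/2}\exp\Big\{-\frac u4|x+x'|^2-\frac v4|x-x'|^2\Big\},\qquad
u=\frac{1-\nu}{1+\nu},\quad v=\frac1u+\frac2t,
\end{equation}
with $\nu=e^{-t}$.

\begin{dfn}[Operator $\Gamma(\la)$]\label{defG}
For $\la>0$, $\Gamma(\la)$ is the operator in $L^2(\R^d)$ associated with the form
\[
f(1)\|q\|^2+\lim_{\delta\downarrow0}\int_\delta^\infty\Big\{(4\pi t)^{-d/2}e^{-t}\|q\|^2-e^{-\la t}\br{q,T_tq}\Big\}dt,
\]
whose domain consists of the $q$ for which the limit is finite.
\end{dfn}

The form $\Phi^\la_{\al,1}$ of \cite[Definitions 3.1, 4.1]{CDF} is the limit of $(\al+c_\delta)\|q\|^2-\int_\delta^\infty e^{-\la t}\br{q,T_tq}dt$, where $c_\delta=(\ga_{\rm E}-\ln\delta)/4\pi$ for $d=2$ and $c_\delta=(4\pi)^{-3/2}(2\delta^{-1/2}-\frac32)$ for $d=3$. The counterterms in Definition \ref{defG} are $(-\ga_{\rm E}-\ln\delta)/4\pi$ and $2(4\pi)^{-3/2}\delta^{-1/2}$, up to $o(1)$. So $\Phi^\la_{\al,1}$ is the form of $\Gamma(\la)-f(\ka^2)$, with $\ka$ as in \eqref{kappa}. The construction in \cite{DFT} and \cite[Theorems 3.3, 4.3]{CDF} then reads as follows.

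\begin{teo}[Operator $H$]\label{op}
The operator $H$ is self-adjoint and bounded below. For any $\la>0$,
\[
\D(H)=\big\{\psi=\varphi+\G^\la q:\ \varphi\in\D(H_0),\ q\in\D(\Gamma(\la)),\ (\Gamma(\la)-f(\ka^2))q=\I\varphi\big\},
\]
and $(H+\la)\psi=(H_0+\la)\varphi$.
\end{teo}

We call $q$ the charge of $\psi$. The operator $\G^\la$ is bounded and injective, and it maps $\ker(\Gamma(\la)-f(\ka^2))$ onto $\ker(H+\la)$. The resolvent identity gives
\begin{equation}\label{res}
\G^\mu-\G^\la=(\la-\mu)(H_0+\la)^{-1}\G^\mu,\qquad \Gamma(\la)-\Gamma(\mu)=(\la-\mu)\,\G^{\la*}\G^\mu .
\end{equation}
Every sector reduces $\Gamma(\la)$. We say that an eigenvalue of $H$ has \emph{angular momentum} $\ell$ if it has an eigenfunction whose charge lies in a sector of degree $\ell$.

\begin{lem}[Gaussian Kernels]\label{gauss}
For $A,B\geq0$ define the symmetric matrix
\begin{equation}\label{M}
M_{jm}(A,B)=\sum_{i=0}^{\min(j,m)}\binom ji\binom mi\frac{\sigma_j\sigma_m}{\sigma_i^2}A^{j+m-2i}B^{2i+\ell}.
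\end{equation}
If $0<u<v$ and $uv\leq2$, the exponential in \eqref{T} is the kernel of an operator whose matrix in $\HY$ is
\begin{equation}\label{AB}
\Big[\frac{4\pi s}{(s+u)(s+v)}\Big]^{d/2}M(A,B),\qquad A=\frac{2-uv}{(s+u)(s+v)},\quad B=\frac{s(v-u)}{(s+u)(s+v)} .
\end{equation}
For $\zeta\geq0$ with $A\zeta<1$,
\begin{equation}\label{gen}
\sum_mM_{jm}\sigma_m\zeta^m=B^\ell(1-A\zeta)^{-b}\,\sigma_j\Big(A+\frac{B^2\zeta}{1-A\zeta}\Big)^j .
\end{equation}
If $A+B\leq\rho$ and $A<\rho$, then
\begin{equation}\label{entry}
0\leq M_{jm}(A,B)\leq(1-A/\rho)^{-d/2}\rho^{(n_j+n_m)/2}.
\end{equation}
\end{lem}

\begin{proof}
Integrate the kernel against the generating functions $(s/\pi)^{d/4}\exp(-sx^2/2+\sqrt{2s}\,z\cdot x-z^2/2)$ of the Hermite functions, with parameters $z$ and $z'$. The result is the prefactor in \eqref{AB} times $\exp\{A(z^2+z'^2)/2+Bz\cdot z'\}$. The operator is therefore that prefactor times $e^{Aa^*\cdot a^*/2}B^{a^*\cdot a}e^{Aa\cdot a/2}$. The $j$-th component of $e^{Aa^*\cdot a^*/2}e_i$ is $\binom jiA^{j-i}\sigma_j/\sigma_i$, which gives \eqref{AB}.

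Formula \eqref{gen} follows from $\sum_m\binom mi\sigma_m^2A^{m-i}\zeta^m=\sigma_i^2\zeta^i(1-A\zeta)^{-b-i}$. If $A+B\leq1$ and $A<1$, the case $\zeta=1$ gives $\sum_mM_{jm}\sigma_m\leq(1-A)^{-d/2}\sigma_j$. Hence $\|M\|\leq(1-A)^{-d/2}$ by Schur's test. Since $M_{jm}$ is homogeneous of degree $(n_j+n_m)/2$, this implies \eqref{entry}.
\end{proof}

For $T_t$ we have $uv=1+\frac2t\tanh\frac t2<2$. Hence $T_t=Q\,M(A,B)$ with
\begin{equation}\label{Q}
Q=\Big[\frac{Be^t}{2\pi(t+\sinh t)}\Big]^{d/2},\qquad A+B=\frac{s-u}{s+u}<1 .
\end{equation}
Expanding, we find
\begin{align}
&A=\frac{t^3}{48s}+O(t^4),\qquad s\ln B=-t+\frac{t^3}{48}+O(t^4)&&(t\to0),\label{small}\\
&A=\zeta_0+O(t^{-1}),\qquad B=O(t^{-1}),\qquad Q=O(t^{-d/2})&&(t\to\infty).\label{large}
\end{align}

Fix a small $t_1\leq1/10$, depending only on $d$. Let $S(\la)$ be defined like $\Gamma(\la)$, with $T_t$ replaced by $0$ for $t>t_1$. This makes sense for $\la\geq-1$. Put
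\[
z_m=\Lambda_{n_m}+\la,\qquad Z_m=2+n_m+\la .
\]
Then $z_{m+1}-z_m=\sqrt2$, and $z_m$ is comparable to $Z_m$ when $Z_m$ is large.

\begin{lem}[Short Times]\label{short}
Uniformly in $\ell$ and $\la\geq-1$,
\begin{align}
|S_{jm}|&\leq C\,100^{-|j-m|}(Z_j+Z_m)^{-\beta-1}&&(j\neq m),\label{off}\\
S_{mm}&=f\big(z_m+w_{n_m}(z_m)\big)+O(Z_m^{-\beta-2})&&(Z_m\to\infty).\label{diag}
\end{align}
Moreover $S_{mm}$ is bounded when $Z_m$ is bounded, and $S$ is the sum of its diagonal and a bounded operator.
\end{lem}

\begin{proof}
Let $A_1=t/10$. By \eqref{small}, $A\leq t^2A_1$ and $A_1+B\leq e^{-t/2}$ for $t\leq t_1$. As a polynomial in $A$, $M_{jm}$ has nonnegative coefficients and is divisible by $A^{|j-m|}$. Likewise $M_{mm}-B^{n_m}$ is divisible by $A^2$. Applying \eqref{entry} to $M(A_1,B)$ with $\rho=e^{-t/2}$, we get
\begin{equation}\label{Mt}
M_{jm}\leq2t^{2|j-m|}e^{-t(n_j+n_m)/4},\qquad 0\leq M_{mm}-B^{n_m}\leq2t^4e^{-tn_m/2}.
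\end{equation}
Since $Q\leq Ct^{-d/2}$ and $t^2\leq1/100$, integration gives \eqref{off}. It also shows that the off-diagonal part of the integral defining $S$ converges in norm. The diagonal integrand is bounded below by $-Ct^{1-d/2}$ near $0$, so that part converges as a form by monotone convergence.

By \eqref{Q} and \eqref{small},
\[
QB^n=(4\pi t)^{-d/2}e^{-t\Lambda_n}\exp\Big\{-\frac{d\,t^2}{24}+\frac{\Lambda_nt^3}{48}+O\big(t^3(1+nt)\big)\Big\}.
\]
Expand the last exponential and use \eqref{Mt}. For $t\leq t_1$ and $n=n_m$ this gives
\[
(T_t)_{mm}=(4\pi t)^{-d/2}e^{-t\Lambda_n}\Big(1-\frac{d\,t^2}{24}+\frac{\Lambda_nt^3}{48}\Big)+O\big(t^{3-d/2}e^{-tn/2}\big).
\]
So $S_{mm}$ is bounded for bounded $Z_m$. For large $Z_m$ we may extend the integral of the explicit terms to $(0,\infty)$, with an exponentially small error. By \eqref{f} and its derivatives,
\[
S_{mm}=f(z_m)+f'(z_m)\Big(\frac{d\beta}{24z_m}-\frac{\beta(\beta+1)\Lambda_n}{48z_m^2}\Big)+O(Z_m^{-\beta-2}).
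\]
The bracket equals $w_n(z_m)=O(Z_m^{-1})$, and \eqref{diag} follows from Taylor's formula.
\end{proof}

\subsection{Spectral Analysis}

We begin with the eigenvalues of $\Gamma(\la)$. The estimate below has to be uniform as $\la\downarrow0$.

\begin{prop}[Spectral Analysis of $\Gamma(\la)$]\label{BS}
Let $\ga_0(\la)\leq\ga_1(\la)\leq\dots$ be the eigenvalues of $\Gamma(\la)$ in $\HY$. They are continuous and strictly increasing in $\la>0$. Uniformly in $m$, $\ell$ and $\la>0$,
\begin{equation}\label{gam}
\ga_m(\la)=f\big(z_m+w_{n_m}(z_m)+O(Z_m^{-2})\big)\qquad(Z_m\to\infty).
\end{equation}
For each $Z$, the supremum of $\ga_m(\la)$ over all $m,\ell,\la$ with $Z_m\leq Z$ is less than $f(\infty)$.
\end{prop}

\begin{proof}
Put $D^+_j=S_{jj}+\sum_{i\neq j}|S_{ij}|$. By Lemma \ref{short} and $(\dagger)$, the spectrum in $\HY$ is discrete and
\begin{equation}\label{U}
\sup\{D_j^+:\ Z_j\leq Z\}<f(\infty)\qquad\text{for each }Z.
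\end{equation}
Continuity and strict monotonicity follow from the min-max principle, because $\Gamma'(\la)=\G^{\la*}\G^\la$ is bounded, positive and injective.

\emph{Upper bound.} Since $T_t\geq0$, we have $\Gamma\leq S\leq\operatorname{diag}(D_j^+)$. Thus $\ga_m\leq\max_{j\leq m}D^+_j$. By \eqref{U} this proves the last assertion. With Lemma \ref{short} it also gives $\ga_m\leq f(z_m+C/Z_m)$ for large $Z_m$.

\emph{Long times.} For $t\geq t_1$, both $(A,B)$ and $(\zeta_0,0)$ lie in a triangle $\{A,B\geq0,\ A+B\leq1-3\ve\}$ with a fixed $\ve>0$. Let $\rho=1-\ve$. On this triangle, positivity of the coefficients and \eqref{entry} give
\[
0\leq\partial_AM_{jm}\leq\ve^{-1}M_{jm}(A+\ve,B)\leq C\rho^{(n_j+n_m)/2},
\]
and the same bound holds for $\partial_BM_{jm}$. By \eqref{large}, $|M_{jm}(A,B)-M_{jm}(\zeta_0,0)|\leq Ct^{-1}\rho^{(n_j+n_m)/2}$. Now $M(\zeta_0,0)$ vanishes for $\ell\geq1$. For $\ell=0$ it equals $\pr{\xi}$, with $\xi_j=\sigma_j\zeta_0^j$. Integrating over $t\geq t_1$, we obtain
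\begin{equation}\label{dec}
\Gamma=S-R-g\pr{\xi},\qquad |R_{jm}|\leq Ce^{-\la t_1}\rho^{(n_j+n_m)/2},\qquad g\geq0 .
\end{equation}
For $\la\geq1$ the rank-one term can be absorbed in $R$. So we take $g=0$ unless $\ell=0$ and $\la<1$.

\emph{Lower bound.} We have $S-R\geq\operatorname{diag}(D_j^-)$ with $D_j^-=S_{jj}-CZ_j^{-\beta-1}$, and $\inf_{j\geq m}D_j^-\geq f(z_m-C/Z_m)$ for large $Z_m$. If $g=0$, this bounds $\ga_m$ from below. If $g\neq0$, then $m$ is comparable to $Z_m$. Let $q$ be a unit vector orthogonal to the $m$ vectors $\xi,e_1,\dots,e_{m-1}$. Then $|q_0|=|\sum_{j\geq m}\xi_jq_j|\leq C2^{-m}$, and
\[
\br{q,\Gamma q}\geq D_0^-|q_0|^2+(1-|q_0|^2)\inf_{j\geq m}D_j^- .
\]
In both cases the min-max principle and the upper bound give
\begin{equation}\label{rough}
\ga_m=f\big(z_m+O(Z_m^{-1})\big).
\end{equation}

\emph{Second order.} We use the Kato--Temple inequality \cite{K1}. It says that if $\|q\|=1$, $\bar\ga=\br{q,\Gamma q}$, $\|(\Gamma-\bar\ga)q\|<h$, and $\ga$ is the only spectral point in $(\bar\ga-h,\bar\ga+h)$, then $|\ga-\bar\ga|\leq\|(\Gamma-\bar\ga)q\|^2/h$.

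Take $q=e_m$ if $g=0$. Otherwise normalize $e_m-\xi_me_0$, which is orthogonal to $\xi$ and exponentially close to $e_m$. By \eqref{off} and \eqref{dec}, $\bar\ga=S_{mm}+O(Z_m^{-\beta-2})$ and $\|(\Gamma-\bar\ga)q\|=O(Z_m^{-\beta-1})$. By \eqref{rough}, applied to $m$ and its neighbours, we can take $h=cZ_m^{-\beta}$. Hence $\ga_m=S_{mm}+O(Z_m^{-\beta-2})$, and \eqref{diag} gives \eqref{gam}.
\end{proof}

In the next theorem $(n,\ell)$ ranges over the pairs with $n-\ell\in\{0,2,4,\dots\}$.

\begin{teo}[Negative Spectrum of $H$]\label{neg}
Let $d=2,3$. There are constants $C,n_0,\ka_0$, and numbers $\ka_{n,\ell}>0$ for $n\geq n_0$, with
\begin{equation}\label{thr}
|\ka_{n,\ell}^2-\tau_n|\leq Cn^{-2},
\end{equation}
such that the following holds for $\ka\geq\ka_0$. Each pair with $n<n_0$ or $\ka_{n,\ell}<\ka$ contributes a negative eigenvalue $E_{n,\ell}$ of angular momentum $\ell$, counted $r_\ell$ times. There are no other negative eigenvalues, and
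\begin{equation}\label{En}
\big|E_{n,\ell}+\ka^2-\Lambda_n-w_n(\ka^2)\big|\leq C\ka^{-4}.
\end{equation}
Consequently, for large $n$,
\begin{equation}\label{count}
N=\binom{n+d}{d}\qquad\text{if}\quad\tau_n+Cn^{-2}<\ka^2\leq\tau_{n+1}-Cn^{-2}.
\end{equation}
In particular $N=(\sqrt2\,\ka^2)^d/d!+O(\ka^{2d-2})$, and the order of this remainder is optimal.
\end{teo}

\begin{proof}
The negative eigenvalues $-\la$ correspond, with multiplicity, to the solutions of $\ga_m(\la)=f(\ka^2)$ in the various sectors. By Proposition \ref{BS}, $\ga_m$ increases strictly to $f(\infty)$. So there is one solution if $\ga_m(0+)<f(\ka^2)$, and none otherwise.

For $n=n_m\geq n_0$ define $\ka_{n,\ell}$ by $f(\ka_{n,\ell}^2)=\ga_m(0+)$. Letting $\la\downarrow0$ in \eqref{gam} gives \eqref{thr}. For large $\ka$, the last assertion of Proposition \ref{BS} shows that every pair with $n<n_0$ has a solution, and that $Z_m$ is large at every solution. Hence $\ka^2=z_m+w_n(z_m)+O(z_m^{-2})$. Since $\Lambda_n\leq z_m$, we have $w_n=O(z_m^{-1})$ and $w_n'=O(z_m^{-2})$ near $z_m$. Therefore $z_m=\ka^2-w_n(\ka^2)+O(\ka^{-4})$. As $-\la=\Lambda_n-z_m$, this is \eqref{En}.

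For fixed $n$, the sum of the $r_\ell$ is the multiplicity $\binom{n+d-1}{d-1}$ of the $n$-th oscillator level. Summing over $n$ gives \eqref{count}. The asymptotic formula follows because $N$ is monotone in $\ka$. Its remainder is optimal because $N$ increases by $\binom{n+d-1}{d-1}$ while $\ka^2$ crosses an interval of length $O(n^{-2})$.
\end{proof}

We note one consequence for the opposite regime. If $d=3$, then $\|T_t\|\leq Ct^{-3/2}$ is integrable at infinity, so $\Gamma(\la)\geq-C$ for all $\la>0$. Hence $H^\omega_\al$ has no negative eigenvalue when $\al/\sqrt\omega$ is large and positive. This corrects the assertion in \cite[Theorem 4.5]{CDF} that a bound state exists for every $\al$.

\medskip

We turn to energies $E=k^2/2\in(0,1)$, at which only the ground state of the oscillator gives an open channel. Fix a sector $\HY$ and a compact interval $I\subset(0,\sqrt2)$ of positive length, and let $k\in I$. \emph{For the rest of this section constants may depend on $\ell$ and $I$.}

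For $p\geq0$ let $\phi^p$ be a fixed multiple of $Y(x)\,{}_0F_1(;b;-p^2x^2/4)\,e^{-x^2/2}$. This is an entire $\HY$-valued function of $p^2$. It is bounded for $p^2\geq0$, and so is each of its derivatives, because $|{}_0F_1(;b;-r)|\leq1$ for $r\geq0$ and $b\geq\frac12$. By the Hecke--Bochner formula, for $q\in\HY$ the Fourier transform of $\Psi_0q$ at $\vec p$ is a nonzero constant times $Y(\vec p)\br{\phi^{|\vec p|},q}$. In particular, in $\HY$,
\[
T^0_t:=\Psi_0e^{t\Delta/2}\Psi_0=C_0\int_0^\infty e^{-tp^2/2}\pr{\phi^p}\,p^{2b-1}dp,\qquad C_0>0 .
\]
The generating function of the Laguerre polynomials and a Gaussian integration give, with a suitable choice of the multiple,
\[
\sum_m\sigma_m\zeta^m\phi^p_m=(1-\zeta_0\zeta)^{-b}\exp\Big\{-\frac{p^2}{2+2s}-sp^2\frac{\zeta_0\zeta}{1-\zeta_0\zeta}\Big\},
\]
that is,
\begin{equation}\label{phi}
\phi_m^p=\zeta_0^m\sigma_m^{-1}e^{-p^2/(2+2s)}L_m^{b-1}(sp^2).
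\end{equation}

The operator $T^0_t$ is the contribution of the open channel to $T_t$, and its kernel is \eqref{T} with $\nu=0$. Since $H_0\geq1$ on the other channels, $\|T_t-T_t^0\|\leq Ce^{-t}$ for $t\geq3$. Thus
\begin{multline}\label{cont}
\Gamma(\la)=S(\la)-\int_{t_1}^3e^{-\la t}T_t\,dt-\int_3^\infty e^{-\la t}(T_t-T^0_t)\,dt\\
-C_0\int_0^\infty\frac{e^{-3(p^2/2+\la)}}{p^2/2+\la}\pr{\phi^p}\,p^{2b-1}dp .
\end{multline}
This formula continues $\Gamma(\la)$ analytically to $\{\operatorname{Re}\la>-1\}\setminus(-1,0]$. We define $\Gamma(-E)$ by \eqref{cont}, taking the principal value of the last integral. It is a real self-adjoint operator. The difference $\Gamma(-E)-\Gamma(1)$ is bounded and real-analytic in $k$, since the principal value is the mean of the integrals along two contours passing above and below $k$.

The sufficiency in the next lemma is in substance contained in \cite[Section 3]{FST} for $d=3$.

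\begin{lem}[Eigenvalue Criterion]\label{crit}
A nonzero $q\in\HY\cap\D(\Gamma(1))$ is the charge of an eigenfunction of $H$ with eigenvalue $E=k^2/2$ if and only if
\begin{equation}\label{two}
\Gamma(-E)q=f(\ka^2)q\qquad\text{and}\qquad\br{\phi^k,q}=0 .
\end{equation}
\end{lem}

\begin{proof}
By Theorem \ref{op}, an element $\psi\in\D(H)$ with charge $q$ satisfies $H\psi=E\psi$ exactly when $(H_0-E)\psi=\I^*q$ in the dual of $\D(H_0)$. On the closed channels this equation has a unique $L^2$ solution. On the open channel it reads $(-\Delta/2-E)\psi_0=\Psi_0q$. As $\widehat{\Psi_0q}$ is smooth, there is an $L^2$ solution if and only if $\widehat{\Psi_0q}$ vanishes on $|\vec p|=k$, that is, $\br{\phi^k,q}=0$. This solution is unique.

Assume $\br{\phi^k,q}=0$ and let $\mu=-E-i\ve$, $\ve\downarrow0$. By dominated convergence, $\G^\mu q$ tends to the solution $\psi$ and $\Gamma(\mu)q\to\Gamma(-E)q$. Passing to the limit in \eqref{res}, we find
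\begin{equation}\label{bc}
\varphi:=\psi-\G^1q=(1+E)(H_0+1)^{-1}\psi\in\D(H_0),\qquad \I\varphi=\big(\Gamma(1)-\Gamma(-E)\big)q .
\end{equation}
So $\psi\in\D(H)$ if and only if $\Gamma(-E)q=f(\ka^2)q$.
\end{proof}

By \eqref{phi}, $\br{\phi^k,e_m}$ is exponentially small. To decide whether an eigenvector close to $e_m$ is orthogonal to $\phi^k$, we need estimates on the same exponential scale.

\begin{lem}[Long Times]\label{long}
Let $V=\Gamma(-E)-S(-E)$ and $\Theta_i(k)=2\sqrt{si}\,k-(2b-1)\pi/4$ for $i=0,1,\dots$ There are $\zeta_1\in(\zeta_0,1)$ and smooth positive functions $a_1,a_2$ such that, uniformly in $i,j$ and $k\in I$,
\begin{align}
\phi^k_i&=\zeta_0^i\br{i}^{-1/4}\big\{a_1(k)\cos\Theta_i(k)+O(\br{i}^{-1/2})\big\},\label{fejer}\\
V_{ij}&=\zeta_0^i\br{i}^{-1/4}\big\{a_2(k)\,\phi_j^k\sin\Theta_i(k)+O(\br{i}^{-1/4}\zeta_1^{-j})\big\}.\label{V}
\end{align}
\end{lem}

\begin{proof}
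Fej\'er's formula \cite[Theorem 8.22.1]{Sz} states that, uniformly for $r$ in compact subsets of $(0,\infty)$,
\[
L_i^{b-1}(r)=\pi^{-1/2}e^{r/2}r^{-\frac b2+\frac14}\,i^{\frac b2-\frac34}\Big\{\cos\Big(2\sqrt{ir}-\frac{(2b-1)\pi}4\Big)+O(i^{-1/2})\Big\}.
\]
Since $\sigma_i=c\,i^{(b-1)/2}(1+O(1/i))$, this and \eqref{phi} give \eqref{fejer}. We now estimate the integrals in \eqref{cont}.

\emph{The time integrals.} Consider the kernels \eqref{T} with either $t\geq t_1$ and $\nu=e^{-t}$, or $t\geq3$ and $0\leq\nu\leq e^{-t}$. Lemma \ref{gauss} applies to all of them. In this range $u,v$ are bounded, while $uv-1=2u/t$ and $B$ are comparable to $1/t$. Using $\zeta_0+\zeta_0^{-1}=6$ and $A^2-B^2=\frac{(s-u)(s-v)}{(s+u)(s+v)}$, we compute
\[
\zeta_0-\Big(A+\frac{B^2\zeta_0}{1-A\zeta_0}\Big)=\frac{\zeta_0(1+A^2-B^2-6A)}{1-A\zeta_0}=\frac{8\zeta_0(uv-1)}{(s+u)(s+v)(1-A\zeta_0)}\geq\frac ct .
\]
As $B^2\leq Ct^{-2}$, we can fix $\zeta$ slightly larger than $\zeta_0$ so that $A+B^2\zeta/(1-A\zeta)\leq\zeta_0e^{-c/t}$ throughout the range. Keeping one term in \eqref{gen}, we get
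\begin{equation}\label{gain}
M_{ij}\leq C\sigma_i\sigma_j^{-1}\zeta_0^i\,e^{-ci/t}\zeta^{-j}.
\end{equation}

For $t\geq3$ we also have $A\geq c$, and the $\nu$-derivatives of $A$, $B$ and the prefactors are bounded. By \eqref{M}, $|\partial_\nu M_{ij}|\leq Ct(1+i+j)M_{ij}$. Integrating over $0\leq\nu\leq e^{-t}$ bounds $|(T_t-T_t^0)_{ij}|$ by $Cte^{-t}(1+i+j)$ times the right side of \eqref{gain}. The integral $\int_3^\infty te^{-(1-E)t-ci/t}dt$ decays faster than any power of $i$. So the entries of both time integrals in \eqref{cont} are $O(\zeta_0^i\br{i}^{-1}\zeta_1^{-j})$, for any fixed $\zeta_1\in(\zeta_0,\zeta)$.

\emph{The momentum integral away from $k$.} Split the last integral in \eqref{cont} with a smooth cutoff $\chi(p-k)$ of small support, equal to $1$ near $p=k$. In the part containing $1-\chi$, insert \eqref{phi} for $\phi^p_i$ and put $r=sp^2$. The entry becomes
\[
\zeta_0^i\sigma_i^{-1}\int_0^\infty L_i^{b-1}(r)\,g_j(r)\,r^{b-1}e^{-r}dr .
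\]
Because $3/(2s)>1$, the functions $g_j,g_j',g_j''$ are bounded on $[0,\infty)$, uniformly in $j$ and $k$. The operator $-r\partial_r^2-(b-r)\partial_r$ is symmetric for the weight $r^{b-1}e^{-r}$. It has the eigenfunction $L_i^{b-1}$, with eigenvalue $i$ and norm $C\sigma_i$. Moving this operator onto $g_j$ and using the Cauchy--Schwarz inequality, we see that the entry is $O(\zeta_0^i\br{i}^{-1})$.

\emph{The momentum integral near $k$.} The remaining contribution to $V_{ij}$ is
\[
-\,\mathrm{p.v.}\!\int\frac{h_j(p)\,\phi_i^p}{p-k}\,dp,\qquad h_j(k)=C_0k^{2b-2}\phi_j^k .
\]
Here $h_j$ is supported in a fixed compact subset of $(0,\infty)$, and each of its derivatives is bounded uniformly in $j$ and $k$. Insert \eqref{fejer}, which holds on that compact set. For the main term we have the Dirichlet integral
\[
\mathrm{p.v.}\!\int\frac{h_j(p)a_1(p)\cos\Theta_i(p)}{p-k}\,dp=-\pi h_j(k)a_1(k)\sin\Theta_i(k)+O(\br{i}^{-1/2}).
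\]
The remainder inside the braces of \eqref{fejer} has $p$-derivative $O(\br{i}^{1/2})$, by $(L_i^{b-1})'=-L^b_{i-1}$ and Fej\'er's formula. Splitting at $|p-k|=\br{i}^{-1}$ shows that it contributes $O(\br{i}^{-1/2}\ln(2+i))$. This proves \eqref{V}, with $a_2=\pi C_0k^{2b-2}a_1$.
\end{proof}

For $n\equiv\ell\pmod 2$, let $\Sigma_n$ be the set of pairs $(\ka,k)$, $k\in I$, such that $k^2/2$ is an eigenvalue of $H$ with angular momentum $\ell$ and
\[
|\ka^2+k^2/2-\Lambda_n|\leq1/\sqrt2 .
\]
Since $\Lambda_{n+2}-\Lambda_n=\sqrt2$, for large $\ka$ these sets account for all such eigenvalues with $k\in I$.

\begin{teo}[Positive Spectrum of $H$]\label{pos}
Let $d=2,3$. Fix $\ell$, $I$ and $\ve\in(0,1)$. For all large $n\equiv\ell\pmod2$ the following hold.
\begin{enumerate}
\item[(a)] Every subinterval of $I$ of length $(\pi+\ve)/(2\sqrt{\Lambda_n})$ contains a $k$ such that $(\ka,k)\in\Sigma_n$ for some $\ka$.
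\item[(b)] The set $\Sigma_n$ is finite, and its points satisfy $\ka^2=\Lambda_n-k^2/2+O(n^{-1})$.
\item[(c)] Its points satisfy $\big|\cos\big(2\ka k-(2\ell+d-1)\pi/4\big)\big|\leq\ve$.
\end{enumerate}
\end{teo}

\begin{proof}
Let $n=n_m$ and $\la=-E$, so that $z_m=\Lambda_n-k^2/2$. We work in the rectangle $k\in I$, $|\delta|\leq1/\sqrt2$, with $\ka^2=z_m+\delta$ and $\ga=f(\ka^2)$. Write $\Gamma=\Gamma(-E)=D+W$, where $D=\operatorname{diag}(D_j)$ is the diagonal of $S(-E)$. Let $G$ be the diagonal matrix with $G_j=(D_j-\ga)^{-1}$ for $j\neq m$, and $G_m=0$. Let $X\subset\HY$ be the real Banach space with norm
\[
\|\xi\|_X=\sup_j\zeta_0^{-j}|\xi_j| .
\]

\emph{Step 1: inversion in $X$.} By \eqref{diag} there is $j_0$ such that $D_j=f(z_j+\delta_j)$ with $|\delta_j|\leq1/10$ for $j\geq j_0$. If also $j\neq m$, then $|z_j+\delta_j-\ka^2|>1/2$, so $|D_j-\ga|\geq c\br{j}^{-\beta}$. For each fixed $j$ we have $G_j\to0$ as $m\to\infty$, by $(\dagger)$. Hence $|G_j|\leq C\br{j}^\beta$ for all $j$, when $m$ is large. From \eqref{off} and \eqref{V},
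\begin{equation}\label{major}
\zeta_0^{j-i}|W_{ij}G_j|\leq C\br{i}^{-1}2^{-|i-j|}+C\br{i}^{-1/4}\br{j}^\beta(\zeta_0/\zeta_1)^j .
\end{equation}
The row sums of the right side are finite and tend to $0$ as $i\to\infty$. Matrices obeying this bound are therefore uniformly approximated, in the operator norm of $X$, by their finite sections. So they are compact, and for them entrywise convergence implies norm convergence. In particular $WG$ is continuous in $(k,\delta)$. By $(\dagger)$ it tends to $0$ as $m\to\infty$, uniformly in the rectangle. Thus $(1+WG)^{-1}$ is uniformly bounded on $X$ for large $m$.

\emph{Step 2: reduction to two real equations.} If $\xi\in X$ and $\hat\xi=(1+WG)^{-1}\xi$, then $G\hat\xi$ decays exponentially, so it lies in $\D(\Gamma)$, and
\begin{equation}\label{key}
(\Gamma-\ga)G\hat\xi=\xi-\hat\xi_me_m .
\end{equation}
By \eqref{off} and Lemma \ref{long}, the $i$-th components of $\phi^k$ and $We_m$ are $o(\zeta_0^i)$, uniformly in $k$. So these vectors lie in $X$ and are continuous in $k$ in its norm. Put
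\[
\eta=(1+WG)^{-1}\phi^k,\qquad\eta'=(1+WG)^{-1}We_m,\qquad q=e_m-G\eta',\qquad F=D_m-\ga+\eta'_m .
\]
By \eqref{key}, $(\Gamma-\ga)q=Fe_m$ and $(\Gamma-\ga)G\eta=\phi^k-\eta_me_m$. Since $q_m=1$ and $(G\eta)_m=0$, the symmetry of $\Gamma$ gives $\br{\phi^k,q}=\eta_m$.

Conversely, suppose $(\Gamma-\ga)\tilde q=0$ with $\tilde q\neq0$. Pairing \eqref{key} with $\tilde q$ gives $\br{\xi,\tilde q}=\hat\xi_m\tilde q_m$ for all $\xi\in X$. Hence $\tilde q_m\neq0$, and the kernel is one-dimensional. The choice $\xi=We_m$ gives $\ga-D_m=\eta_m'$, that is, $F=0$.

So $\ga$ is an eigenvalue of $\Gamma$ exactly when $F=0$, and it is then simple with eigenvector $q$. By Lemma \ref{crit},
\begin{equation}\label{iff}
(\ka,k)\in\Sigma_n\iff F=0\ \text{ and }\ \eta_m=0 .
\end{equation}
Both $F$ and $\eta_m$ are real continuous functions of $(k,\delta)$.

\emph{Step 3: asymptotics.} By \eqref{off} and \eqref{V},
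\[
\|We_m\|_X\leq C\zeta_0^{-m}m^{-\beta-1}+C\zeta_1^{-m}\leq C\zeta_0^{-m}m^{-\beta-1}.
\]
Hence $\eta'_m=O(m^{-\beta-1})$, and by \eqref{diag}
\begin{equation}\label{F}
F=f(z_m)-f(z_m+\delta)+O(m^{-\beta-1}).
\end{equation}
Next, $\eta$ is bounded in $X$ and $\eta_m=\phi^k_m-(WG\eta)_m$. The off-diagonal part of $S$ contributes $O(\zeta_0^m/m)$ to $(WG\eta)_m$. Lemma \ref{long} therefore gives
\begin{equation}\label{eta}
\zeta_0^{-m}m^{1/4}\eta_m=a_1(k)\cos\Theta_m(k)-a_2(k)\br{\phi^k,G\eta}\sin\Theta_m(k)+O(m^{-1/4}).
\end{equation}
By $(\dagger)$ and dominated convergence, $\br{\phi^k,G\eta}\to0$ uniformly in the rectangle.

\emph{Step 4: conclusion.} We have $\sqrt{sm}=\sqrt{\Lambda_n}+O(n^{-1/2})$. So on an interval as in (a), $\Theta_m$ increases by at least $\pi+\ve/2$. The interval then contains points $k'<k''$ at which $\cos\Theta_m$ has opposite signs and modulus at least $\sin(\ve/4)$. By \eqref{eta}, $\eta_m$ has constant and opposite signs on the sides $k=k'$ and $k=k''$. By \eqref{F}, the same is true of $F$ on the sides $\delta=\pm1/\sqrt2$. The Poincar\'e--Miranda theorem \cite{Mi} says that two continuous functions with this behaviour have a common zero in the rectangle. By \eqref{iff}, this proves (a).

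By \eqref{F}, $F=0$ forces $\delta=O(1/m)$. This is the formula in (b). It gives $\ka=\sqrt{sm}+O(m^{-1/2})$, so (c) follows from \eqref{eta}.

It remains to show that the compact set $\Sigma_n$ is finite. At one of its points, $\ga$ is a simple isolated eigenvalue of the analytic family $\Gamma(-k^2/2)$. The nearby spectrum thus consists of one analytic branch, with an analytic eigenvector \cite[Chapter VII]{K2}. Along this branch $\delta=O(1/m)$. So the branch stays inside the rectangle, remains simple, and continues over all of $I$. On it $\br{\phi^k,q}=\eta_m$ is analytic in $k$, and by \eqref{eta} it is not identically zero. Every point of $\Sigma_n$ is therefore isolated.
\end{proof}

\begin{cor}[Exceptional Couplings]\label{exc}
Fix $\ell$. For large $K$ there are at least $cK^3$ values $\ka\leq K$ at which $H$ has an eigenvalue of angular momentum $\ell$ in $(0,1)$. As $\ka$ varies, these eigenvalues form a dense subset of $(0,1)$.
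\end{cor}

\begin{proof}
Density follows from (a), since $I$ is arbitrary. Also by (a), $\Sigma_n$ contains $c\sqrt n$ points whose $k$-coordinates are at least $cn^{-1/2}$ apart. By (b) their values of $\ka^2$ are distinct and lie in $(\Lambda_n-1,\Lambda_n)$. These intervals are disjoint for $n\equiv\ell\pmod 2$. Now sum over the $n$ with $\Lambda_n\leq K^2$.
\end{proof}

\section{The One Dimensional Case}

\subsection{Preliminary Results}

For $d=1$, $H$ is defined by adding $\al\|\I\psi\|^2$ to the quadratic form of $H_0$, with $\al=-2\ka<0$. Definition \ref{defG} reduces to the compact negative operator $\Gamma(\la)=-\I\G^\la$. By \cite[Theorem 2.3]{CDF}, the boundary condition on $\psi=\varphi+\G^\la q$ is $q+\al\I\psi=0$. Since $1/\al=f(\ka^2)$, this is Theorem \ref{op} again.

Lemmas \ref{gauss}, \ref{short}, \ref{crit} and \ref{long} hold as proved. But now $f(\infty)=0$: as $\ka\to\infty$ the interaction acts on a slow particle as a hard wall, and is not a small perturbation. The next two lemmas replace $(\dagger)$.

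\begin{lem}[Diagonal Dominance]\label{dom}
If $t_1$ is small enough, then for all $j$ and $\la\geq-1$,
\[
S_{jj}+\sum_{i\neq j}|S_{ij}|\leq-c\min(t_1,Z_j^{-1})^{1/2}.
\]
\end{lem}

\begin{proof}
Here $S=-\int_0^{t_1}e^{-\la t}T_t\,dt$. Let $t_*=\min(t_1,Z_j^{-1})$. By \eqref{Q}, \eqref{small} and \eqref{Mt},
\[
-S_{jj}\geq\int_0^{t_*}e^{-\la t}QB^{n_j}dt\geq c\,t_*^{1/2},\qquad
\sum_{i\neq j}|S_{ij}|\leq C\int_0^{t_1}t^{3/2}e^{-tZ_j/4}dt\leq Ct_*^{5/2}.
\]
These constants do not depend on $t_1$, so it suffices to take $Ct_1^2\leq c/2$.
\end{proof}

\begin{lem}[The Hard Wall]\label{wall}
For each sector and each $k\in(0,\sqrt2)$ there is $\theta\in\{0,1\}$ such that $\Gamma(-k^2/2)+\theta\pr{\phi^k}$ is injective on $\HY$.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma(-E)$ and $\phi=\phi^k$. Suppose that $\Gamma q'=0$ and $\Gamma q''+\br{\phi,q''}\phi=0$, with $q',q''$ real and nonzero. Pairing the second equation with $q'$ gives $\br{\phi,q'}\br{\phi,q''}=0$. In either case there is a real $q\neq0$ with $\Gamma q=0$ and $\br{\phi,q}=0$.

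Let $\psi=\varphi+\G^1q$ be the $L^2$ solution of $(H_0-E)\psi=\I^*q$ from the proof of Lemma \ref{crit}. It lies in the form domain of $H_0$, because $\I$ is bounded on that domain. So $\nabla\psi$ and $y\psi$ are in $L^2$. By \eqref{bc}, $\I\psi=-\Gamma q=0$. Thus $\psi$ solves the Dirichlet problem for $H_0-E$ in each of the half-planes $x>y$ and $x<y$, and is smooth up to the boundary of each.

We use Rellich's multiplier argument \cite{R}. With $U=(y^2-1)/2-E$, which does not depend on $x$, the equation gives
\[
-\tfrac12\operatorname{div}(\partial_x\psi\,\nabla\psi)+\partial_x\big(\tfrac14|\nabla\psi|^2+\tfrac12U\psi^2\big)=0 .
\]
Multiply by $\chi(\cdot/L)$, where $0\leq\chi\in C_0^\infty(\R^2)$ equals $1$ near the origin, and integrate over one half-plane. The terms containing $\nabla\chi$ are $O(1/L)$. On the boundary $\psi=0$ and $\nabla\psi$ is normal, so the boundary term is $\pm\frac1{4\sqrt2}\int\chi(\cdot/L)|\nabla\psi|^2$. Letting $L\to\infty$, we see that $\nabla\psi$ vanishes on the line $x=y$ from both sides. Hence $(H_0-E)\psi=0$ in all of $\R^2$. This means $q=0$, a contradiction.
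\end{proof}

\subsection{Spectral Analysis}

\begin{teo}[Negative Spectrum of $H$]\label{neg1}
Theorem \ref{neg} holds for $d=1$. Thus, for large $\ka$, the negative eigenvalues are simple and
\[
E_n=-\ka^2+\Lambda_n+\frac1{16\ka^2}-\frac{5\Lambda_n}{64\ka^4}+O(\ka^{-4}),\qquad n=0,\dots,N-1 .
\]
The eigenvalue $E_n$ emerges from the continuum at $\ka^2=\Lambda_n-1/(64\Lambda_n)+O(n^{-2})$.
\end{teo}

\begin{proof}
Since $\Gamma(\la)$ is compact and negative definite, its eigenvalues in a sector increase to $0=f(\infty)$ and are given by the min-max principle. Lemma \ref{dom} gives \eqref{U}. These are the only facts for which $(\dagger)$ was used in Proposition \ref{BS}. So that proposition and the proof of Theorem \ref{neg} apply. The explicit formulas come from \eqref{wn}.
\end{proof}

\begin{teo}[Positive Spectrum of $H$]\label{pos1}
For $d=1$ and both parities $\ell=0,1$, parts {\rm(a)} and {\rm(b)} of Theorem \ref{pos} hold, and so does Corollary \ref{exc}.
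\end{teo}

\begin{proof}
Fix $k_0\in I$, and choose $\theta$ by Lemma \ref{wall} at $k_0$. In the proof of Theorem \ref{pos}, add $\theta\pr{\phi^k}$ to both $\Gamma$ and $W$. This does not change the system \eqref{two}. By \eqref{fejer}, the new term obeys the upper bounds that were used for $V$.

By Lemma \ref{dom}, $D_j\leq-c$ for $j<j_0$, while $\ga\to0$ as $m\to\infty$. So the bound $|G_j|\leq C\br{j}^\beta$ and \eqref{major} still hold. Let $m\to\infty$ and $k\to k_0$. Then $WG$ converges entrywise, hence in norm, to the compact operator $WD^{-1}$ evaluated at $k_0$. The convergence is uniform in $\delta$.

If $\xi\in X$ and $(1+WD^{-1})\xi=0$, then $D^{-1}\xi\in\HY$ is annihilated by $D+W$, so $\xi=0$ by the choice of $\theta$. By the Fredholm alternative, $1+WD^{-1}$ is invertible. Therefore $(1+WG)^{-1}$ is uniformly bounded for large $m$ and $k$ near $k_0$, and $\br{\phi^k,G\eta}$ converges to a real number $\varrho$.

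Step 2 and \eqref{F} are unchanged. Formula \eqref{eta} becomes
\[
\zeta_0^{-m}m^{1/4}\eta_m=(1-\theta\varrho)\,a_1(k_0)\cos\Theta_m(k)-\varrho\,a_2(k_0)\sin\Theta_m(k)+o(1)
\]
as $m\to\infty$ and $k\to k_0$. The two coefficients cannot both vanish. So the right side is $a_0\cos(\Theta_m(k)+\vartheta_0)+o(1)$, with constants $a_0>0$ and $\vartheta_0$.

Given $\ve$, Step 4 now proves (a) and (b) on a closed interval with $k_0$ in its interior. The eigenvalue $\ga$ considered there is isolated, because $\Gamma$ is compact and $\ga\neq0$. The interiors of finitely many such intervals cover $I$, and every short enough subinterval of $I$ lies in one of them. This proves (a) and (b). Corollary \ref{exc} used nothing else.
\end{proof}

\section{Conclusions and Perspectives}

For strong attraction, the negative spectrum of \eqref{ham} is that of a molecule oscillating in the trap, with a small explicit correction, all the way up to the threshold. Above the threshold the same levels are true eigenvalues at isolated couplings. For $d=3$ and $\ell=0$ this happens when $2\ka k/\omega$ is close to a multiple of $\pi$, where $k^2/2$ is the energy. This is the condition under which a spherical source of radius $2\ka/\omega$ does not radiate.

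Several questions remain. Our estimates bound the splitting between different angular momenta with the same $n$, but do not determine it. The results on the positive spectrum concern large $\ka$, fixed $\ell$, and compact subsets of $(0,\omega)$. Above $\omega$ several channels are open, so several amplitudes would have to vanish together. We expect no eigenvalues there, but have not proved it.

\end{document}
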